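\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hw}{hw}
\DeclareMathOperator{\ch}{ch}

\title{Generators of extremal subsets of crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

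\section*{Introduction}

In this paper we determine when two elements of a crystal generate the
same extremal subset. A subset is called extremal if it meets each
$i$-string in nothing, in the top element alone, or in the whole
string. Kashiwara proved that Demazure crystals have this property
\cite{K93}. Assaf, Dranowski and Gonz\'alez took it as a definition in
their work on tensor products of Demazure crystals \cite{ADG}, and the
characters of extremal subsets were studied by Armon \cite{Arm}.

In finite type, Zhou observed that the highest weight crystal
$\B(\lambda)$ has a unique maximal proper extremal subset. Zhou
conjectured that its complement consists of the descendants of one
explicit element $b_\star$ under the operators $\tf_i$, and proved
this in type $A$ \cite[Conjecture~1, Theorem~1]{Zhou}. We prove the
conjecture for all finite types (Corollary~\ref{zhou}).

It is a special case of a result for an arbitrary symmetrizable
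Kac--Moody algebra: two elements $b$, $c$ of $\B(\lambda)$ generate
the same extremal subset if and only if $u_\rho\otimes b$ and
$u_\rho\otimes c$ lie in the same connected component of
$\B(\rho)\otimes\B(\lambda)$ (Theorem~\ref{gen}). It follows that the
extremal subsets are classified by the order ideals of a partial order
on the set of these components (Theorem~\ref{lattice}). In affine type
both results also hold for the crystals of extremal weight modules of
level greater than $-h^\vee$, and in particular in level $0$.

The use of $u_\rho\otimes b$ and the `if' part are due to Zhou, whose
proof of the conjecture in type $A$ rests on an inequality for the
Greene invariants of words. We replace this inequality by a statement
valid in all types (Theorem~\ref{mono}): if we apply $\te_i$ to the
second factor of $x\otimes y$, whether or not the tensor product rule
prescribes it, then either we stay in the same component or the
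highest weight of the component strictly increases. We prove it by
reading this operation as a nonzero matrix coefficient of $e_i$ in the
canonical basis of the tensor product. We then use the compatibility
of canonical bases with filtrations by highest weights, in the manner
of Lusztig \cite[Chapter~27]{Lus} and Kashiwara \cite{K93}.

\section{Background}

In this section we fix the notation and collect the facts on global
bases which we need.

\subsection{Quantized enveloping algebras}

Let $\g$ be a symmetrizable Kac--Moody algebra with weight lattice
$P$, linearly independent simple roots $\alpha_i$, simple coroots
$\alpha_i^\vee$ ($i\in I$) and Weyl group $W$. Let $P^+$ be the set of
dominant weights and $Q^+=\sum_i\ZZ_{\ge0}\alpha_i$. We write
$\mu\le\nu$ if $\nu-\mu\in Q^+$. We fix $\rho\in P$ with
$\rho(\alpha_i^\vee)=1$ for all $i$.

Let $\U$ be the quantized enveloping algebra over $\QQ(q)$, with
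generators $e_i$, $f_i$, $q^h$, and with $t_i$ and $[n]_i$ as in
\cite{K91}. We use the coproduct
\[
\Delta(e_i)=e_i\otimes t_i^{-1}+1\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes1+t_i\otimes f_i .
\]
The subalgebras generated by the $e_i$ and by the $f_i$ are denoted by
$\U^+$ and $\U^-$. For $J\subset I$, let $\U_J$ be generated by all
$q^h$ and by $e_j,f_j$ ($j\in J$), and put $\U_i=\U_{\{i\}}$. The bar
involution of $\U$ fixes $e_i,f_i$ and inverts $q$ and $q^h$. We put
$A=\QQ[q,q^{-1}]$, and we denote by $A_0$ the ring of rational
functions regular at $q=0$.

A module is {\it integrable\/} if it is the direct sum of its weight
spaces and the $e_i,f_i$ act locally nilpotently. The weight spaces
may be infinite dimensional. The tensor product of crystal bases is a
crystal basis \cite{K91}, and
\begin{equation}\label{rule}
\te_i(x\otimes y)=
\begin{cases}
\te_ix\otimes y&\text{if $\varphi_i(x)\ge\eps_i(y)$},\\
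x\otimes\te_iy&\text{if $\varphi_i(x)<\eps_i(y)$}.
\end{cases}
\end{equation}
A {\it component\/} of a crystal always means a connected component.

\subsection{Based modules}

The following is a variant of \cite[27.1.2]{Lus}. Condition (4) takes
the place of finite dimensionality.

\begin{defi}\label{based}
A {\it based module\/} is an integrable module $M$ with a basis
$\{G(b)\}_{b\in\B}$ of weight vectors such that
\begin{enumerate}
\item $M_A=\bigoplus_bA\,G(b)$ is stable under the divided powers
$e_i^{(n)}$, $f_i^{(n)}$,
\item the involution
$\sum a_b(q)G(b)\mapsto\sum a_b(q^{-1})G(b)$, written
$m\mapsto\overline m$, satisfies
$\overline{um}=\overline u\,\overline m$ for $u\in\U$,
\item $L=\bigoplus_bA_0\,G(b)$ and the classes of the $G(b)$ in $L/qL$
form a crystal basis, which we identify with $\B$,
\item for each $i$, there is no infinite sequence $b_0,b_1,\dots$ such
that $G(b_{k+1})$ occurs in $e_iG(b_k)$ for all $k$.
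\end{enumerate}
\end{defi}

Based $\U_J$-modules are defined in the same way. For $S\subset\B$ we
write $M[S]$ for the span of the $G(b)$, $b\in S$. If $M[S]$ is a
submodule, it is stable under the Kashiwara operators. So $S$ is a
union of components, and $M/M[S]$ is a based module with crystal
$\B\setminus S$.

For $\lambda\in P^+$, the simple highest weight module $V(\lambda)$
and the simple lowest weight module $V(-\lambda)$ are based by their
global bases \cite{K91}. Condition (4) holds because they have
finitely many weights in each coset of $\ZZ\alpha_i$. We denote their
generators by $v_{\pm\lambda}$, their crystals by $\B(\pm\lambda)$,
and the classes of the generators by $u_{\pm\lambda}$. Recall that
$V(\lambda)_A$ is generated from $v_\lambda$ by the $f_i^{(n)}$, and
that the crystal lattice is generated from $v_\lambda$ by the $\tf_i$.

\subsection{Tensor products}

The next construction is due to Lusztig \cite[Chapters~24, 27]{Lus}
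and to Bao and Wang \cite{BW}. We include their argument, since we
need the direction of the triangularity in our conventions.

\begin{prop}\label{tensor}
Let $\mu\in P^+$ and let $V$ be a based module with crystal $\B$. Then
$M=V(\mu)\otimes V$ is a based module with crystal
$\B(\mu)\otimes\B$, for a basis satisfying
\begin{equation}\label{tri}
G(x\otimes y)\in G(x)\otimes G(y)+
\sum_{\wt x'>\wt x,\ \wt y'<\wt y}q\QQ[q]\;G(x')\otimes G(y').
\end{equation}
Moreover the coefficient of $G(x\otimes y')$ in $e_iG(x\otimes y)$ is
that of $G(y')$ in $e_iG(y)$, and the coefficient of $G(x'\otimes y)$
in $f_iG(x\otimes y)$ is that of $G(x')$ in $f_iG(x)$.
\end{prop}

\begin{proof}
Let $\Theta=\sum_{\beta\in Q^+}\Theta_\beta$ be the quasi-$R$-matrix
\cite[4.1.2]{Lus}. For our coproduct we have
$\Theta_\beta\in\U^+_\beta\otimes\U^-_{-\beta}$ and $\Theta_0=1$. The
map $\Psi(w\otimes v)=\Theta(\overline w\otimes\overline v)$ is well
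defined on $M$ and satisfies
\[
\Psi(um)=\overline u\,\Psi(m),\qquad
\Psi(v_\mu\otimes v)=v_\mu\otimes\overline v .
\]
Put $M_A=V(\mu)_A\otimes_AV_A$. The vector $f_i^{(n)}(w\otimes v)$
equals $f_i^{(n)}w\otimes v$ up to terms whose first factor has larger
weight. So by induction $M_A$ is generated from $v_\mu\otimes V_A$ by
the $f_i^{(n)}$. Hence $\Psi$ is an involution which preserves $M_A$.

We construct $G(x\otimes y)$ by descending induction on $\wt x$. For
$m=G(x)\otimes G(y)$, the difference $\Psi(m)-m$ is a finite sum
$\sum a_bG(b)$ over elements $b=x'\otimes y'$ with $\wt x'>\wt x$,
where $a_b\in A$ and $\overline{a_b}=-a_b$. Write
$a_b=p_b-\overline{p_b}$ with $p_b\in q\QQ[q]$. Then
$G(x\otimes y)=m+\sum p_bG(b)$ is fixed by $\Psi$ and satisfies
\eqref{tri}. Conditions (1)--(3) of Definition~\ref{based} follow.

The subspace $N=\bigoplus_{\eta>\wt x}V(\mu)_\eta\otimes V$ is stable
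under $e_i$. By \eqref{tri} it is spanned by the $G(x'\otimes y')$
with $\wt x'>\wt x$. If $e_iG(y)=\sum c_{y'}G(y')$, then
\begin{equation}\label{eaction}
e_iG(x\otimes y)\equiv G(x)\otimes e_iG(y)
\equiv\sum c_{y'}G(x\otimes y')\pmod N .
\end{equation}
This gives the assertion on $e_i$. The assertion on $f_i$ is obtained
in the same way from the $f_i$-stable subspace
$\bigoplus_{\eta<\wt y}V(\mu)\otimes V_\eta$.

Finally consider a sequence as in Definition~\ref{based}(4). By
\eqref{eaction}, each step either strictly increases the weight of the
first factor, or keeps the first factor and is a step of the same kind
in $V$. The former happens only finitely many times. So condition (4)
for $V$ implies condition (4) for $M$.
\end{proof}

\subsection{Extremal weight modules}

For $\xi\in P$, let $V(\xi)$ be the extremal weight module of
\cite{K94}, with generator $v_\xi$ and crystal $\B(\xi)$. For
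$\pm\xi\in P^+$ this agrees with the notation above.

\begin{thm}[\protect{\cite[\S2.1, Proposition~8.2.2,
Corollary~9.3.4]{K94}}]\label{kas}
Let $\mu,\lambda\in P^+$.
\begin{enumerate}
\item There is a surjective homomorphism
$V(\mu)\otimes V(-\lambda)\to V(\mu-\lambda)$ which sends
$v_\mu\otimes v_{-\lambda}$ to $v_{\mu-\lambda}$. It kills some of the
$G(x\otimes y)$ and maps the others bijectively to the global basis of
$V(\mu-\lambda)$.
\item For $\xi\in P$ and $w\in W$, there is an isomorphism
$V(w\xi)\simeq V(\xi)$ preserving the global bases.
\item Each component of $\B(\mu)\otimes\B(-\lambda)$ is isomorphic to
a component of some $\B(\xi)$.
\end{enumerate}
\end{thm}

By (1), every $V(\xi)$ is a based module. For $\nu\in P^+$ and
$w\in W$ we regard $v_{w\nu}$ as a vector of $V(\nu)$ by (2). The
Demazure module $V_w(\nu)=\U^+v_{w\nu}$ is equal to
$V(\nu)[\B_w(\nu)]$ for a subset $\B_w(\nu)$ of $\B(\nu)$, the
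Demazure crystal \cite{K93}.

\section{Highest weights in a tensor product}

In this section we compare the components containing $x\otimes y$ and
$x\otimes\te_iy$.

\subsection{Statement}

For an element $b$ of a crystal we put $\hw(b)=\nu$ if the component
of $b$ is isomorphic to $\B(\nu)$ with $\nu\in P^+$, and
$\hw(b)=\infty$ if there is no such $\nu$. We regard $\infty$ as
larger than all weights. It does not occur in a tensor product of
highest weight crystals.

\begin{thm}\label{mono}
Let $\B$ be the crystal of a based module, $\mu\in P^+$, and
$b=x\otimes y\in\B(\mu)\otimes\B$. Let $b'$ be $x\otimes\te_iy$ or
$\tf_ix\otimes y$, and suppose that $b'\ne0$. Then
\[
\hw(b)\le\hw(b').
\]
If $\hw(b)=\hw(b')\ne\infty$, then $b$ and $b'$ lie in the same
component.
\end{thm}

\subsection{Submodules spanned by basis vectors}

We need three lemmas. They follow \cite[27.1.7]{Lus} and
\cite[\S3]{K93}. We give the proofs because the weights of our modules
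need not be bounded above.

\begin{lem}\label{top}
Let $M$ be a based $\U_J$-module, and let $b_0$ be an element of its
crystal with $e_jG(b_0)=0$ for all $j\in J$. Let $K$ be the component
of $b_0$. Then $\U_JG(b_0)=M[K]$, and this is the simple highest
weight $\U_J$-module of weight $\wt b_0$ with its global basis.
\end{lem}

\begin{proof}
Let $\nu=\wt b_0$ and let $V_J(\nu)$ be this simple module. As $M$ is
integrable, there is an embedding $\pi\colon V_J(\nu)\to M$ with
$\pi(v_\nu)=G(b_0)$. It commutes with the bar involutions and the
Kashiwara operators. It maps $V_J(\nu)_A$ into $M_A$ and the crystal
lattice into $L$.

Let $c=\tf_{j_1}\cdots\tf_{j_k}u_\nu\ne0$. The coefficients of
$\pi(G(c))$ lie in $A\cap A_0=\QQ[q]$ and are bar invariant, so they
lie in $\QQ$. They can therefore be computed in $L/qL$, where
$\pi(G(c))$ becomes $c'=\tf_{j_1}\cdots\tf_{j_k}b_0$. Since $\pi$ is
injective, we get $c'\ne0$ and $\pi(G(c))=G(c')$. The elements $c'$
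form a connected set which indexes a submodule. Hence this set is $K$.
\end{proof}

In the rest of this subsection $M$ is a based module with crystal
$\B$.

\begin{lem}\label{string}
Let $i\in I$.

\textup{(1)} If $M[S]$ is stable under $e_i$, then $\U_iM[S]=M[S']$,
where $S'$ is the union of the $i$-strings meeting $S$.

\textup{(2)} If $\te_ib\ne0$, the coefficient of $G(\te_ib)$ in
$e_iG(b)$ is $[\varphi_i(b)+1]_i$. If $\tf_ib\ne0$, the coefficient of
$G(\tf_ib)$ in $f_iG(b)$ is $[\eps_i(b)+1]_i$.
\end{lem}

\begin{proof}
For $b\in\B$, let $S_b$ be the smallest set containing $b$ such that
$M[S_b]$ is stable under $e_i$. It is finite by
Definition~\ref{based}(4) and K\H{o}nig's lemma. List its elements as
$b_1,\dots,b_r$ in weakly decreasing order of weight. Let $M_k$ be the
$\U_i$-submodule generated by $G(b_1),\dots,G(b_k)$, with $M_0=0$. The
image of $G(b_k)$ in $M/M_{k-1}$ is killed by $e_i$. By
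Lemma~\ref{top} and induction on $k$, the module $M_k$ is spanned by
the basis vectors in the $i$-strings of $b_1,\dots,b_k$. This proves
(1) for $S_b$. The general case follows, since $S$ is the union of the
$S_b$ with $b\in S$.

For (2), take the least $k$ with $G(b)\in M_k$. By Lemma~\ref{top},
the basis vectors in the $i$-string of $b$ give the standard basis
$f_i^{(n)}G(b_k)$ of the simple module $M_k/M_{k-1}$. The two
coefficients can be computed there.
\end{proof}

\begin{lem}\label{dem}
If $M[S]$ is stable under $\U^+$, then $\U M[S]=M[\widehat S]$, where
$\widehat S$ is the union of the components meeting $S$.
\end{lem}

\begin{proof}
The subspace $\U_iM[S]=\sum_nf_i^nM[S]$ is again stable under $\U^+$.
So we can apply Lemma~\ref{string}(1) repeatedly, along a sequence in
which every $i\in I$ appears infinitely often. The union of the
resulting subspaces is $\U M[S]$, and the union of their index sets is
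$\widehat S$.
\end{proof}

\subsection{Matrix coefficients and highest weights}

\begin{prop}\label{cell}
Let $M$ be a based module, and suppose that $G(b')$ occurs in $uG(b)$
for some $u\in\U$. Then $\hw(b)\le\hw(b')$. If
$\hw(b)=\hw(b')\ne\infty$, then $b$ and $b'$ lie in the same
component.
\end{prop}

\begin{proof}
We may suppose that $\gamma=\hw(b')\ne\infty$. Let $K$ be the
component of $b$. Lemma~\ref{dem} applies to
$S=\{c\mid\wt c\not\le\gamma\}$, so $M[\widehat S]$ is a submodule. As
$b'\notin\widehat S$, we have $b\notin\widehat S$. Thus all weights of
$K$ are $\le\gamma$, and we can choose $b_0\in K$ whose weight $\nu$
is maximal among them.

Now apply Lemma~\ref{dem} to $R=\{c\mid\wt c>\nu\}$. The component $K$
does not meet $\widehat R$, and the image of $G(b_0)$ in
$M/M[\widehat R]$ is killed by all $e_i$. By Lemma~\ref{top} we have
$K\simeq\B(\nu)$, and $M[K\cup\widehat R]$ is a submodule. Hence
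$\hw(b)=\nu\le\gamma$ and $b'\in K\cup\widehat R$. If $\nu=\gamma$,
the component of $b'$ does not meet $R$, and so $b'\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mono}]
We work in the based module of Proposition~\ref{tensor}. By that
proposition and Lemma~\ref{string}(2), the vector
$G(x\otimes\te_iy)$ occurs in $e_iG(x\otimes y)$ with coefficient
$[\varphi_i(y)+1]_i$, and $G(\tf_ix\otimes y)$ occurs in
$f_iG(x\otimes y)$ with coefficient $[\eps_i(x)+1]_i$. Both are
nonzero, so Proposition~\ref{cell} applies.
\end{proof}

\begin{rem}
In type $A$, write a word $a_1\cdots a_n$ as
$a_n\otimes\cdots\otimes a_1$. Suppose that $a_p=i$ is unmatched in
the signature rule, and put $y=a_p\otimes\cdots\otimes a_1$. Replacing
$a_p$ by $i+1$ replaces $y$ by $\tf_iy$. So Theorem~\ref{mono} shows
that the shape of the insertion tableau weakly decreases in the
dominance order. This is the inequality for Greene invariants in
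\cite[\S6]{Zhou}. The theorem shows in addition that the recording
tableau is unchanged whenever the shape is unchanged.
\end{rem}

\section{Extremal subsets}

In this section we find the generators of an extremal subset generated
by one element (Theorem~\ref{gen}), and we deduce the classification
of extremal subsets (Theorem~\ref{lattice}). Throughout, $\B$ is the
crystal of a based module.

\subsection{Generators}

\begin{defi}[\cite{ADG}]
A subset $X\subset\B$ is {\it extremal\/} if, for each $i$, its
intersection with each $i$-string is empty, the whole string, or the
element of the string with $\eps_i=0$.
\end{defi}

An extremal subset is stable under the $\te_i$. Arbitrary unions and
intersections of extremal subsets are extremal. We write $\gen b$ for
the smallest extremal subset containing $b$, and we put
\[
\F(b)=\{\tf_{i_1}\cdots\tf_{i_k}b\mid k\ge0,\ i_1,\dots,i_k\in I\}
\setminus\{0\}.
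\]

Following \cite{Zhou}, we consider $u_\rho\otimes b$ in
$\B(\rho)\otimes\B$. By \eqref{rule} we have
\begin{equation}\label{rho}
\te_i(u_\rho\otimes b)=
\begin{cases}
u_\rho\otimes\te_ib&\text{if $\eps_i(b)\ge2$},\\
0&\text{if $\eps_i(b)\le1$}.
\end{cases}
\end{equation}
Put $\nu(b)=\hw(u_\rho\otimes b)$. Let $\C(b)$ be the set of $c\in\B$
such that $u_\rho\otimes c$ lies in the component of
$u_\rho\otimes b$. If $\nu(b)\ne\infty$, the highest element of this
component is reached from $u_\rho\otimes b$ by the $\te_i$. By
\eqref{rho} it has the form $u_\rho\otimes b^\sharp$. Explicitly,
$b^\sharp$ is obtained from $b$ by applying $\te_i$ whenever
$\eps_i\ge2$, in any order, until this is no longer possible. We have
$\nu(b)=\rho+\wt b^\sharp$.

\begin{thm}\label{gen}
Let $b\in\B$ with $\nu(b)\ne\infty$. Then
\[
\{c\in\B\mid\gen c=\gen b\}=\C(b)=\gen b\cap\F(b^\sharp).
\]
The set $\gen b\setminus\C(b)$ is the largest extremal subset properly
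contained in $\gen b$, and its elements $c$ satisfy $\nu(c)>\nu(b)$.
\end{thm}

\begin{proof}
Put $Y=\{c\in\B\mid\nu(c)>\nu(b)\}$ and $X=Y\sqcup\C(b)$. We first
show that $X$ and $Y$ are extremal. Let $c_0,\dots,c_l$ be an
$i$-string with $l\ge1$, numbered so that $\eps_i(c_k)=k$. By
\eqref{rho} the elements $u_\rho\otimes c_k$ with $k\ge1$ lie in one
component. So each of $X$, $Y$ contains all or none of
$c_1,\dots,c_l$. Now apply Theorem~\ref{mono} to $u_\rho\otimes c_1$
and $u_\rho\otimes c_0$. If $c_1\in Y$, then $c_0\in Y$. If
$c_1\in\C(b)$, then $c_0\in Y$ or $c_0\in\C(b)$. This proves the
claim.

It follows that $\gen b\subset X$. Hence
$\gen b\setminus\C(b)=\gen b\cap Y$ is extremal. It does not contain
$b$, so none of its elements generates $\gen b$.

If $\eps_i(c)\ge2$, an extremal subset containing one of $c$, $\te_ic$
contains their whole $i$-string. Hence $\gen c=\gen{\te_ic}$. For
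$c\in\C(b)$ we have $c^\sharp=b^\sharp$, and we get
$\gen c=\gen{b^\sharp}=\gen b$. This proves the first equality. It
also shows that a proper extremal subset of $\gen b$ does not meet
$\C(b)$.

Finally $\C(b)\subset\gen b\cap\F(b^\sharp)$, again because
$c^\sharp=b^\sharp$ for $c\in\C(b)$. Conversely let
$c\in\gen b\cap\F(b^\sharp)$. Since $\gen c$ is stable under the
$\te_i$, it contains $b^\sharp$. So $\gen c=\gen b$, and $c\in\C(b)$.
\end{proof}

\subsection{Classification}

\begin{prop}\label{finite}
We have $\nu(b)\ne\infty$ for all $b\in\B$ in the following cases.
\begin{enumerate}
\item $\B=\B(\lambda)$ with $\lambda\in P^+$.
\item $\g$ is of affine type with dual Coxeter number $h^\vee$, and
$\B=\B(\xi)$ with $\xi\in P$ of level greater than $-h^\vee$.
\end{enumerate}
\end{prop}

\begin{proof}
A tensor product of highest weight crystals is a disjoint union of
highest weight crystals \cite{K91}. This gives (1).

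For (2), write $\xi=\mu-\lambda$ with $\mu,\lambda\in P^+$. By
Theorem~\ref{kas}(1), a component $K$ of $\B(\rho)\otimes\B(\xi)$ is a
component of $\B(\rho)\otimes\B(\mu)\otimes\B(-\lambda)$. Hence it is
a component of $\B(\mu')\otimes\B(-\lambda)$ for some $\mu'\in P^+$.
By Theorem~\ref{kas}(3) it is isomorphic to a component of some
$\B(\xi')$. As $\rho$ has level $h^\vee$, the level of $\xi'$ is
positive. So $\xi'\in WP^+$ by \cite[Proposition~5.8]{Kac}, and $K$ is
a highest weight crystal by Theorem~\ref{kas}(2).
\end{proof}

Put
\[
\T=\{b\in\B\mid\text{$\eps_i(b)\le1$ for all $i\in I$}\}.
\]
For $b,c\in\T$ we write $c\preceq b$ if $c\in\gen b$.

\begin{thm}\label{lattice}
Suppose that $\nu(b)\ne\infty$ for all $b\in\B$.

\textup{(1)} The relation $\preceq$ is a partial order on $\T$, and
$c\prec b$ implies $\wt c>\wt b$.

\textup{(2)} The map $X\mapsto X\cap\T$ is an isomorphism from the
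lattice of extremal subsets of $\B$ to the lattice of order ideals of
$\T$. Its inverse sends $Z$ to $\bigsqcup_{b\in Z}\C(b)$.
\end{thm}

\begin{proof}
The relation is clearly reflexive and transitive. For $b\in\T$ we have
$b^\sharp=b$, so $\C(b)\cap\T=\{b\}$ and $\nu(b)=\rho+\wt b$. If
$c\preceq b$ and $c\ne b$, then $c\in\gen b\setminus\C(b)$, and
Theorem~\ref{gen} gives $\wt c>\wt b$. This proves (1).

Let $X$ be extremal. Then $X\cap\T$ is an order ideal. Since
$\gen c=\gen{c^\sharp}$, we have $c\in X$ if and only if
$c^\sharp\in X$. So $X=\bigsqcup_{b\in X\cap\T}\C(b)$. Conversely, if
$Z$ is an order ideal, then $\bigcup_{b\in Z}\gen b$ is extremal and
meets $\T$ in $Z$. Both maps preserve inclusions.
\end{proof}

\begin{cor}\label{count}
Let $\g$ be of finite type with $N$ positive roots, and let
$\lambda\in P^+$. The length of every maximal chain of extremal
subsets of $\B(\lambda)$ is the number of simple summands of
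$V(\rho)\otimes V(\lambda)$. In particular, the number of extremal
subsets is at most $2^{2^N}$, independently of $\lambda$.
\end{cor}

\begin{proof}
Every maximal chain of order ideals of $\T$ has length $|\T|$. The
highest elements of $\B(\rho)\otimes\B(\lambda)$ are the
$u_\rho\otimes b$ with $b\in\T$, so $|\T|$ is the number of simple
summands. Exchanging the two factors, we see that this number is at
most $\dim V(\rho)=2^N$.
\end{proof}

\section{The maximal proper extremal subset}

In this section we apply Theorem~\ref{gen} to the lowest element of a
crystal.

\subsection{Lowest weight crystals}

\begin{thm}\label{low}
Let $\g$ be symmetrizable and $\lambda\in P^+$. Suppose that
$\rho-\lambda=w\nu$ with $w\in W$ and $\nu\in P^+$. Put
$\Gamma=\{c\in\B(-\lambda)\mid\gen c=\B(-\lambda)\}$.

\textup{(1)} We have $\nu(u_{-\lambda})=\nu$, and
$b_\star=(u_{-\lambda})^\sharp$ satisfies
$\Gamma=\F(b_\star)=\C(b_\star)$.

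\textup{(2)} The map $c\mapsto u_\rho\otimes c$ identifies $\Gamma$
with the Demazure crystal $\B_w(\nu)$. In particular
$\sum_{c\in\Gamma}e^{\wt c}=e^{-\rho}\ch V_w(\nu)$.

\textup{(3)} The complement of $\Gamma$ is the largest proper extremal
subset of $\B(-\lambda)$. It indexes a basis of the kernel of the
$\U^+$-linear map $V(-\lambda)\to V_w(\nu)$ sending $v_{-\lambda}$ to
$v_{w\nu}$.
\end{thm}

The hypothesis always holds in finite type. In affine type it holds
when the level of $\lambda$ is less than $h^\vee$.

\begin{proof}
Theorem~\ref{kas}(1),(2) gives a surjection
$\pi\colon V(\rho)\otimes V(-\lambda)\to V(\nu)$ with
$\pi(v_\rho\otimes v_{-\lambda})=v_{w\nu}$. The set $K$ of $b$ with
$\pi(G(b))\ne0$ is a union of components, and it is isomorphic to
$\B(\nu)$. So it is the component of $u_\rho\otimes u_{-\lambda}$, and
$\nu(u_{-\lambda})=\nu$. Every element of $\B(-\lambda)$ is obtained
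from $u_{-\lambda}$ by the $\te_i$, so
$\gen{u_{-\lambda}}=\B(-\lambda)$. Now (1) and the first assertion of
(3) follow from Theorem~\ref{gen}.

The map $v\mapsto\pi(v_\rho\otimes v)$ is $\U^+$-linear, and its image
is $\U^+v_{w\nu}=V_w(\nu)$. By \eqref{tri} we have
$v_\rho\otimes G(c)=G(u_\rho\otimes c)$. Hence this map kills $G(c)$
for $c\notin\Gamma$, and it sends the $G(c)$ with $c\in\Gamma$ to
distinct vectors of the global basis of $V(\nu)$. These vectors span
$V_w(\nu)$. This proves (2) and the rest of (3).
\end{proof}

\subsection{Zhou's conjecture}

Suppose that $\g$ is of finite type, and let $\lambda\in P^+$. We
recall the notation of \cite{Zhou}. For $b\in\B(\lambda)$ put
\[
\check e_i(b)=
\begin{cases}
\te_i^{\,\eps_i(b)-1}b&\text{if $\eps_i(b)>0$},\\
b&\text{if $\eps_i(b)=0$}.
\end{cases}
\]
Let $\check e_{w_0}=\check e_{i_1}\cdots\check e_{i_N}$ for a reduced
expression $s_{i_1}\cdots s_{i_N}$ of the longest element $w_0$. Let
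$u_{w_0\lambda}$ be the lowest element of $\B(\lambda)$, and put
\[
b_\star=\check e_{w_0}(u_{w_0\lambda}),\qquad
\Gamma_\lambda=\{c\in\B(\lambda)\mid\gen c=\B(\lambda)\}.
\]
The first assertion below is \cite[Conjecture~1]{Zhou}.

\begin{cor}\label{zhou}
For every finite type and every $\lambda\in P^+$ we have
\[
\Gamma_\lambda=\F(b_\star)
=\{c\in\B(\lambda)\mid\check e_{w_0}(c)=\check e_{w_0}(b_\star)\}.
\]
Write $\rho+w_0\lambda=w\nu$ with $\nu\in P^+$. Then $b_\star$ is the
unique element of $\T$ of weight $\nu-\rho$, and
$|\Gamma_\lambda|=\dim V_w(\nu)$.
\end{cor}

\begin{proof}
Write $\te_i^{\max}b=\te_i^{\,\eps_i(b)}b$. By \eqref{rho} we have
$\te_i^{\max}(u_\rho\otimes c)=u_\rho\otimes\check e_i(c)$. The
composite $\te_{i_1}^{\max}\cdots\te_{i_N}^{\max}$ sends each element
of a highest weight crystal to the highest element \cite{K93}. So
$\check e_{w_0}(c)=c^\sharp$, and the last set in the statement is
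$\C(b_\star)$. Now apply Theorem~\ref{low} to $\B(\lambda)$, regarded
as the crystal of lowest weight $w_0\lambda$. The uniqueness follows
from Theorem~\ref{lattice}(1), since $b_\star$ is the largest element
of $\T$.
\end{proof}

Thus $\Gamma_\lambda$ corresponds to the minimal summand of
$V(\rho)\otimes V(\lambda)$ found by Parthasarathy, Ranga Rao and
Varadarajan \cite{PRV}.

\section{Examples}

In this section $\g$ is of finite type, with fundamental weights
$\varpi_i$.

\subsection{Regular weights}\label{reg}

If $\lambda-\rho\in P^+$, then $\rho+w_0\lambda=w_0(\lambda-\rho)$. So
$b_\star$ has weight $\lambda-2\rho$, and the maximal proper extremal
subset has $\dim V(\lambda)-\dim V(\lambda-\rho)$ elements.

\subsection{Type $A_2$}

Let $\lambda=l_1\varpi_1+l_2\varpi_2$ with $l_1,l_2\ge2$, and write
$u=u_\lambda$. By \cite{Lit}, the elements of $\B(\lambda)$ are the
$(x,y,z)=\tf_1^x\tf_2^y\tf_1^zu$ with
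\[
0\le z\le l_1,\qquad z\le y\le l_2+z,\qquad 0\le x\le l_1-2z+y .
\]
We have $\eps_1=x$, $\eps_2=\max(z,y-x)$ and
$(x,y,z)=\tf_2^{\,\eps_2}\tf_1^{\,x+z}\tf_2^{\,\min(x,y-z)}u$. So $\T$
has $8$ elements. With $\{i,j\}=\{1,2\}$ and $a\ge1$, the sets $\C(b)$
consist of the nonzero elements of the following forms.
\[
\begin{array}{c|c}
b\in\T&\C(b)\\ \hline
u&u\\
\tf_iu&\tf_i^au\\
\tf_j\tf_iu&\tf_j^a\tf_iu\\
\tf_j\tf_i^2u&\tf_j^a\tf_i^ku\ \text{ with $k\ge2$}\\
b_\star=(1,2,1)&(x,y,z)\ \text{ with $x\ge1$, $y>z\ge1$}
\end{array}
\]
Applying $\te_1^{\max}$ and $\te_2^{\max}$ to these elements, we find
that the order on $\T$ is generated by the two chains
\[
u\prec\tf_iu\prec\tf_j\tf_iu\prec\tf_j\tf_i^2u\prec b_\star .
\]
Hence $\B(\lambda)$ has exactly $4^2+2=18$ extremal subsets, including
the empty one. The last line of the table has $l_1l_2(l_1+l_2)/2$
elements, in agreement with \S\ref{reg}.

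\subsection{Simply-laced types}

Let $\lambda=3\varpi_i$, and let $k$ be the vertex with
$w_0\varpi_i=-\varpi_k$. Suppose that $i$, and hence $k$, has $d\ge1$
neighbours. Let $s$ be the product of the simple reflections at the
neighbours of $k$. We compute $\rho-3\varpi_k=w\nu$, and we count
$\B_w(\nu)$ by its $k$-strings.

If $d\le2$, then $w=s_ks$, and $\nu$ takes the value $2-d$ at $k$ and
$1$ at its neighbours. Each set of $m$ neighbours contributes a string
with $3-d+m$ elements. So $|\Gamma_\lambda|=5$ for $d=1$, and
$|\Gamma_\lambda|=8$ for $d=2$.

If $d=3$, then $w=s_kss_k$, and $\nu$ takes the value $1$ at $k$ and
$0$ at its neighbours. The string of $u_\nu$ has $2$ elements, and
each set of $m\ge1$ neighbours contributes a string with $m$ elements.
So $|\Gamma_\lambda|=14$ at the triple node of $D_n$, $E_6$, $E_7$ and
$E_8$.

\section{Discussions}

(1) Theorem~\ref{gen} says nothing about elements with
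$\nu(b)=\infty$. For any $\lambda\in P^+$, the lowest weight crystal
$\B(-\lambda)$ is generated by $u_{-\lambda}$, so it has a largest
proper extremal subset. We do not have a description of this subset
when $\rho-\lambda\notin WP^+$. In affine type this concerns the
weights $\lambda$ of level at least $h^\vee$.

(2) The order $\preceq$ is compatible with the dominance order by
Theorem~\ref{lattice}(1), but it is not determined by the weights. In
type $A_2$, for instance, we have $\tf_1u\prec\tf_2\tf_1u$, while
$\tf_2u$ and $\tf_2\tf_1u$ are incomparable. It would be interesting
to find a rule for comparing two elements of $\T$ which does not pass
through the rest of the crystal.

\begin{thebibliography}{99}

\bibitem{Arm} S.~Armon, {\it Extremal subsets and atom-positivity},
S\'em. Lothar. Combin. {\bf 92} (2025), Art.~B92b.

\bibitem{ADG} S.~Assaf, A.~Dranowski and N.~Gonz\'alez, {\it Extremal
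tensor products of Demazure crystals}, Algebr. Represent. Theory
{\bf 27} (2024), 627--638.

\bibitem{BW} H.~Bao and W.~Wang, {\it Canonical bases in tensor
products revisited}, Amer. J. Math. {\bf 138} (2016), 1731--1738.

\bibitem{Kac} V.~Kac, {\it Infinite dimensional Lie algebras}, 3rd
ed., Cambridge University Press, 1990.

\bibitem{K91} M.~Kashiwara, {\it On crystal bases of the $q$-analogue
of universal enveloping algebras}, Duke Math. J. {\bf 63} (1991),
465--516.

\bibitem{K93} M.~Kashiwara, {\it The crystal base and Littelmann's
refined Demazure character formula}, Duke Math. J. {\bf 71} (1993),
839--858.

\bibitem{K94} M.~Kashiwara, {\it Crystal bases of modified quantized
enveloping algebra}, Duke Math. J. {\bf 73} (1994), 383--413.

\bibitem{Lit} P.~Littelmann, {\it Cones, crystals, and patterns},
Transform. Groups {\bf 3} (1998), 145--179.

\bibitem{Lus} G.~Lusztig, {\it Introduction to quantum groups},
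Progr. Math. {\bf 110}, Birkh\"auser, 1993.

\bibitem{PRV} K.~R.~Parthasarathy, R.~Ranga Rao and V.~S.~Varadarajan,
{\it Representations of complex semi-simple Lie groups and Lie
algebras}, Ann. of Math. (2) {\bf 85} (1967), 383--429.

\bibitem{Zhou} Y.~Zhou, {\it Maximal proper extremal subset in the
crystal basis of a finite-dimensional irreducible module}, preprint
(2026), arXiv:2609.23078.

\end{thebibliography}

\end{document}
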